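# Stability and Instability of Plasma Boundary Layers with Warm Ions and Arbitrary Wall Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Vlasov–Poisson system for ions on a half-line with an absorbing wall. Suzuki, Takayama and Zhang proved that the sheath is stable when the wall potential is small and the ions are nearly monokinetic. We prove exponential stability for every wall potential and for ions of arbitrary temperature. For Boltzmann electrons this holds under explicit conditions on the modal speed and the slow ions. For concave electron laws it holds for every single-humped end state satisfying the strict Bohm criterion. We also construct a nonlinearly unstable sheath, which shows that the Bohm criterion alone does not imply stability.

*Keywords:* Vlasov–Poisson system, sheath, Bohm criterion.

## 1 Introduction

A plasma in contact with a wall develops a charged layer, the *sheath*, which accelerates ions toward the wall. The layer can form only if the ions arrive fast enough. This requirement is the Bohm criterion; see [8] for the physics. In practice the potential drop is several electron temperatures, and the ions need not be cold. A stability theory should allow for both.

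The ion distribution $F(t,x,\xi)$, with $x>0$ and $\xi=(\xi_1,\xi')\in\mathbb R^3$, and the potential $-\Phi(t,x)$ solve

$$
\begin{gathered}
F_t+\xi_1F_x+\Phi_xF_{\xi_1}=0,\qquad \Phi_{xx}=\int F\,d\xi-n_e(\Phi),\qquad F|_{t=0}=F_0,\\
F|_{x=0,\ \xi_1>0}=0,\qquad \Phi|_{x=0}=\Phi_b>0,\qquad (F,\Phi)\to(F_\infty,0)\ \text{ as }x\to\infty .
\end{gathered}\tag{1.1}
$$

The electron density $n_e\in C^2(\mathbb R)$ satisfies

$$n_e(0)=1,\qquad n_e'(0)=-1,\qquad n_e'<0. \tag{1.2}$$

The main example is the Boltzmann relation $n_e(\Phi)=e^{-\Phi}$.

We recall the closest results. For the Euler–Poisson system, small sheaths were shown to be stable in [6]. For (1.1), Suzuki and Takayama [9] determined when a stationary sheath exists. Suzuki, Takayama and Zhang [10] proved exponential stability for small $\Phi_b$ and a truncated Maxwellian $F_\infty$ with small temperature or large drift. They also proved growth, in an exponentially weighted norm, of perturbations that travel away from the wall. Badsi [1] treated a bounded interval under a smallness condition on the injected distribution.

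In this paper we reduce stability, at any amplitude, to a scalar Riccati inequality, and we solve this inequality for all $\Phi_b$ in two classes of warm plasmas. We then exhibit a sheath with a growing mode in which every ion moves toward the wall.

The key step is a quadratic quantity that is monotone across the sheath. It uses the sign of $(U-v)f'(v)$ for a profile $f$ with a single hump at $U$, as in Gardner's argument for homogeneous plasmas [3]. The exponential weight comes from [6, 10]. The growing mode resembles the transit-time oscillations of electron tubes [2], and the passage from linear to nonlinear instability follows the scheme of Guo and Strauss [4].

Section 2 states the results, and Section 3 reduces them to four propositions. Section 4 collects linear estimates. Sections 5–8 prove the propositions.

**Notation.** $H^k_\alpha$ is the space of functions $u$ on $\mathbb R_+$ or $\mathbb R_+\times\mathbb R^3$ with $\|u\|_k:=\|e^{\alpha x}u\|_{H^k}<\infty$, and $L^2_\alpha=H^0_\alpha$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

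## 2 Main Results

Throughout, $F_\infty\ge0$ is a Schwartz function of mass one, supported in $\{\xi_1\le-r\}$ for some $r>0$. We set $f(v)=\int F_\infty(-v,\xi')\,d\xi'$ and assume the strict Bohm criterion

$$b_0:=\int v^{-2}f\,dv<1 .$$

For $z\ge0$ let $w=\sqrt{v^2+2z}$, and define

$$\rho(z)=\int\frac{vf}{w}\,dv,\qquad b=-\rho'=\int\frac{f'}{w}\,dv,\qquad a=-n_e',\qquad V(z)=\int_0^z(\rho-n_e).$$

Thus $V''=a-b$ and $V''(0)=1-b_0$.

**Proposition 2.1** ([9]; see [10, Section 2]). *Problem (1.1) has a stationary solution with $\Phi^s_x<0$ if and only if $V>0$ on $(0,\Phi_b]$. This solution is unique, and*

$$F^s=F_\infty\big(-\sqrt{\xi_1^2-2\Phi^s},\,\xi'\big)\,\mathbf 1_{\{\xi_1<-\sqrt{2\Phi^s}\}} .$$

We call it the sheath. Its field $E=-\Phi^s_x$ equals $\sqrt{2V(\Phi^s)}$. Hence $\Phi^s$ and $E$ decay like $e^{-\sqrt{1-b_0}\,x}$, and $|\Phi^s_{xx}|\le CE$.

We fix a smooth velocity weight $\mathsf m(\xi)>0$ with the following properties:

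- $\mathsf m^{-1}\in L^2$;
- $\ell=\partial_{\xi_1}\log\mathsf m$ is a Lipschitz function of $\xi_1$ alone;
- $H=\mathsf m\,\partial_{\xi_1}F^s$ satisfies $\sup_x\|\langle\xi_1\rangle\nabla^k_{x,\xi}H\|_{L^2_\xi}<\infty$ for $k=0,1$.

The weight $\langle\xi_1\rangle\langle\xi'\rangle^2$ always qualifies. For the truncated Maxwellians of [10], so does the weight $M_\infty^{-1/2}$ used there.

**Definition 2.2.** The sheath is *exponentially stable* if, for all $\alpha\in(0,\sqrt{1-b_0})$ and $r_0\in(0,r]$, there are $\delta_0,\gamma,C>0$ with the following property. Suppose that $\operatorname{supp}F_0\subset\{\xi_1\le-r_0\}$ and $\delta:=\|\mathsf m(F_0-F^s)\|_1\le\delta_0$. Then (1.1) has a global solution supported in $\{\xi_1\le-r_0+C\delta\}$, and

$$\|\mathsf m(F-F^s)(t)\|_1+\|(\Phi-\Phi^s)(t)\|_3\le C\delta e^{-\gamma t}.$$

The solution is continuous in these norms, and it is unique among such continuous solutions supported in $\{\xi_1\le-r_0/2\}$.

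We call $f$ *single-humped with mode $U$* if $(U-v)f'(v)\ge0$ for all $v$. In that case we set

$$\Theta=U^2\int v^{-4}f\,dv\Big/\int v^{-2}f\,dv .$$

Adding ions faster than $U$ cannot raise $\Theta$ above $\max(\Theta,1)$, so an upper bound on $\Theta$ restricts only the slow ions.

**Theorem 2.3 (Stability for all wall potentials).** *Let $f$ be single-humped with mode $U$. Suppose that one of the following holds:*

1. *$n_e(z)=e^{-z}$, $U\ge2$ and $\Theta\le3/2$;*
2. *$n_e$ is concave on $[0,\infty)$.*

*Then the sheath exists and is exponentially stable for every $\Phi_b>0$.*

This is a consequence of a general criterion. Put $W=\sqrt{U^2+2z}$ and $\nu=f'(v)(w^{-1}-W^{-1})$. Then $\nu\ge0$ and $\int\nu\,dv=b$. For a constant $c\in[0,U]$ define

$$\sigma=W-c,\qquad p=\frac{2cV}{W},\qquad b_*=\int\frac{W^2\,\nu\,dv}{\sigma W+\sigma w+wW},\qquad S=(aW\sigma)'+a+b-b_* .$$

**Theorem 2.4 (Stability criterion).** *Let $f$ be single-humped, and let $V>0$ on $(0,\Phi_b]$. Suppose that there are $c\in[0,U]$ and $d\in C^1[0,\Phi_b]$ with $d(0)=0$ and*

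$$d'+d^2/p<S\qquad\text{on }[0,\Phi_b]. \tag{R}$$

*Then the sheath is exponentially stable.*

At $z=0$ the quotient $d^2/p$ is understood as a limit. If $c=0$, we require $d\equiv0$ and omit the quotient.

**Remark 2.5.** Let $F_\infty=M_\infty\psi$ be the end state of [10]. Here $M_\infty$ is a Maxwellian with drift $u_\infty<0$ and temperature $\theta_\infty$, and $\psi(\xi_1)$ is a cut-off that vanishes for $\xi_1\ge-r$ and equals one near $\xi_1=u_\infty$ and below. We take $\psi$ monotone, so that $f$ is single-humped with $U=|u_\infty|$.

(a) Theorem 2.3(1) applies *at every temperature* if $2\le|u_\infty|\le5r/3$. Indeed, each superlevel set of $f$ is an interval $(v_1,v_2)$ with $v_1\ge3U/5$ and $v_1+v_2\ge2U$. For the indicator function of such an interval,

$$\Theta=\tfrac13U^2\big(v_1^{-2}+v_1^{-1}v_2^{-1}+v_2^{-2}\big)\le\tfrac13\big(\tfrac{25}{9}+\tfrac{25}{21}+\tfrac{25}{49}\big)<\tfrac32 .$$

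(b) In both regimes of [10], $\Theta$ is close to $1$. Hence Theorem 2.3(1) covers them whenever $|u_\infty|\ge2$.

(c) For any $n_e$ and $c=U$, the Cauchy–Schwarz inequality gives

$$S(0)=2+2b_0-2U\int v^{-3}f\,dv\ge2+2b_0(1-\sqrt\Theta).$$

So (R) holds with $d=0$ for small $\Phi_b$ when $\Theta\le4$. For monotone $\psi$, Theorem 2.4 therefore contains the stability result of [10].

Since $b_0\le1$ is necessary for a sheath to exist [9], Theorem 2.3(2) reaches the Bohm threshold. One might hope that every sheath with $b_0<1$ is stable. This is false.

**Theorem 2.6 (Nonlinear instability).** *There are a smooth positive $n_e$ satisfying (1.2), an end state $F_\infty\in C_c^\infty$ with $b_0<1$, and $\Phi_b>0$, such that the sheath exists and is unstable in the following sense. For some $\alpha\in(0,\sqrt{1-b_0})$ and $\varepsilon_0>0$, there are nonnegative solutions of (1.1), supported in $\{\xi_1<0\}$, for which $\|\mathsf m(F_0-F^s)\|_1$ is arbitrarily small and*

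$$\|\mathsf m(F-F^s)(T)\|_0\ge\varepsilon_0\quad\text{for some }T>0 .$$

The instability comes from the layer itself. The end state has no growing wave in the weighted space, that is, condition (D) below holds.

**Remark 2.7.** The example has two humps and a non-Boltzmann electron law. We do not know whether, for Boltzmann electrons, *every* single-humped $f$ with $b_0<1$ gives a stable sheath for all $\Phi_b$. Theorem 2.3(1) proves this only under its two explicit conditions.

## 3 Reformulation and Reduction

Fix $\alpha$ and $r_0$ as in Definition 2.2. Choose a smooth function $\omega(\xi_1)$ with bounded derivative such that $\omega\ge C^{-1}\langle\xi_1\rangle$, and $\omega=-\xi_1$ for $\xi_1\le-r_0/2$. Put $u=\mathsf m(F-F^s)$, $\phi=\Phi-\Phi^s$, and

$$T_\phi u=\omega u_x-(\Phi^s+\phi)_x(u_{\xi_1}-\ell u),\qquad J\phi=-\phi_xH,\qquad n[u]=\int\frac u{\mathsf m}\,d\xi .$$

For solutions supported in $\{\xi_1\le-r_0/2\}$, problem (1.1) is equivalent to

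$$u_t=T_\phi u+J\phi,\qquad \phi_{xx}=n[u]-n_e(\Phi^s+\phi)+n_e(\Phi^s),\qquad\phi|_{x=0}=0. \tag{3.1}$$

We solve (3.1) for all $\xi$ and check the support afterwards. No boundary condition on $u$ is needed, because $\omega>0$.

From now on, functions of $z$ are evaluated at $z=\Phi^s(x)$. Let $\mathsf Pu$ be the solution of $\phi_{xx}-a\phi=n[u]$ with $\phi(0)=0$. The linearized operator is $L=T_0+J\mathsf P$.

For $\operatorname{Re}\lambda\ge0$, integration along the stationary characteristics $\xi_1=-w$ gives

$$(\lambda-T_0)^{-1}J\phi=\frac{\phi-q_v}{w}H,\qquad q_v(x)=\int_x^\infty\frac{\lambda\phi(x')}{w(x')}\exp\Big(-\lambda\int_x^{x'}\frac1w\Big)dx'. \tag{3.2}$$

The density $n$ of this function is $-b\phi+h[\phi]$, where $h[\phi]=\int f'q_v\,w^{-1}dv$. Hence $\lambda$ is an eigenvalue of $L$ exactly when

$$\phi_{xx}-V''\phi=h[\phi],\qquad\phi(0)=0 \tag{3.3}$$

has a nonzero solution in $H^2_\alpha$. We call such a $\lambda$, with $\operatorname{Re}\lambda\ge0$, a *mode*.

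The far field is described by the symbol

$$D(\lambda,\kappa)=\kappa^2-1+\int\frac{\kappa f'(v)}{\lambda+\kappa v}\,dv=\kappa^2-1+\int\frac{\kappa^2f(v)}{(\lambda+\kappa v)^2}\,dv$$

and the condition

$$\inf\big\{|D(\lambda,\kappa)|/|\kappa|^2:\ \operatorname{Re}\lambda\ge0,\ \operatorname{Re}\kappa=\alpha\big\}>0. \tag{D}$$

**Proposition 3.1.** *If $f$ is single-humped, then (D) holds. If (R) holds as well, then there is no mode.*

**Proposition 3.2.** *Under condition (1) of Theorem 2.3, (R) holds for every $\Phi_b$.*

**Proposition 3.3.** *Assume (D).*

*(a) If there is no mode, the property in Definition 2.2 holds for this $\alpha$.*

*(b) If there is a mode with $\operatorname{Re}\lambda>0$, $n_e$ is smooth, and $F_\infty\in C_c^\infty$, then the sheath is unstable in the sense of Theorem 2.6.*

**Proposition 3.4.** *There are $n_e,F_\infty,\Phi_b,\alpha$ as in Theorem 2.6 for which (D) holds and there is a mode with $\operatorname{Re}\lambda>0$.*

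*Proof of the theorems.* Theorem 2.4 follows from Propositions 3.1 and 3.3(a). Theorem 2.6 follows from Propositions 3.4 and 3.3(b).

For Theorem 2.3, Jensen's inequality gives

$$\rho\ge(1+2b_0z)^{-1/2}\ge e^{-b_0z}\ge1-b_0z. \tag{3.4}$$

In case (1) we have $n_e=e^{-z}$, and in case (2) we have $n_e\le1-z$. In both cases $V'>0$ for $z>0$, so the sheath exists for every $\Phi_b$.

In case (1), (R) is Proposition 3.2. In case (2), take $c=0$ and $d=0$. Then $b_*<b$, and so $S>3a-W^2n_e''>0$. ∎

## 4 Preliminary

### 4.1 Transport and elliptic estimates

**Lemma 4.1.** *There are $\varepsilon_1,\gamma_1>0$ with the following property. Let $\varphi\in C([0,T];H^2)$ satisfy $\sup_t\|\varphi\|_{H^3}\le\varepsilon_1$, and let $k\in\{0,1\}$ and $\mu\ge-\gamma_1$. Then the solution of $u_t=T_\varphi u+G$, $u(0)=u_0$, satisfies*

$$e^{-2\mu t}\|u(t)\|_k^2+\int_0^te^{-2\mu s}\|\omega^{1/2}u\|_k^2\,ds\le C\|u_0\|_k^2+C\int_0^te^{-2\mu s}\|\omega^{-1/2}G\|_k^2\,ds,$$

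*with $C$ independent of $T$. It belongs to $C([0,T];H^k_\alpha)$ when the right side is finite.*

*Proof.* The characteristic field is Lipschitz and points outward at $x=0$, so the solution is given by characteristics. By approximation it suffices to prove the estimate.

Let $\varrho=\exp(2\alpha x-A\Phi^s)$, which is comparable to $e^{2\alpha x}$. Differentiate $\iint\varrho\,\mathcal I$ in time, where $\mathcal I=|u|^2+k(|u_x|^2+\varepsilon|\nabla_\xi u|^2)$.

The term $\omega\partial_x$ produces a nonpositive boundary term and the damping $-\iint\varrho(2\alpha+AE)\,\omega\,\mathcal I$. The commutator $2\varepsilon\omega'u_xu_{\xi_1}$ is at most $C\sqrt\varepsilon\,\omega\mathcal I$. Every other term not involving $G$ is at most $C_\varepsilon(E+\varepsilon_1)\,\omega\mathcal I$, because $|\Phi^s_{xx}|\le CE$, $|\ell|\le C\omega$, and $\ell'$ is bounded.

Choose $\varepsilon$ small, then $A$ large, then $\varepsilon_1$ small. A damping of size $\alpha\omega\mathcal I$ remains, and Young's inequality handles $G$. ∎

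The Dirichlet operator $\partial_x^2-a:H^2_\alpha\to L^2_\alpha$ is a compact perturbation of $\partial_x^2-1$, which is invertible since $\alpha<1$. It is injective because $a>0$, and hence it is invertible. By the inverse function theorem, for small $\|u\|_1$ the Poisson equation in (3.1) has a solution $\phi$ that is Lipschitz in $u$ from $L^2_\alpha$ to $H^2_\alpha$ and satisfies

$$\|\phi\|_{k+2}\le C\|u\|_k\quad(k=0,1),\qquad\|\phi-\mathsf Pu\|_2\le C\|u\|_0^2. \tag{4.1}$$

This solution is unique, because $n_e$ is decreasing.

### 4.2 The linearized semigroup

We use the Gearhart–Prüss theorem [7]. It states that a $C_0$-semigroup on a Hilbert space has growth bound less than $\mu$ if the resolvent of its generator exists and is bounded on $\{\operatorname{Re}\lambda\ge\mu\}$.

**Lemma 4.2.** *The modes form a bounded set. If (D) holds, $\mu\ge0$, and no mode has $\operatorname{Re}\lambda\ge\mu$, then the growth bound of $e^{tL}$ on $L^2_\alpha$ is less than $\mu$.*

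*Proof.* By Lemma 4.1, $R_\lambda=(\lambda-T_0)^{-1}$ is bounded for $\operatorname{Re}\lambda\ge0$. Let $Y=\{\phi\in H^2_\alpha:\phi(0)=0\}$ and $A_\lambda=\mathsf PR_\lambda J:Y\to Y$. Whenever $I-A_\lambda$ is invertible,

$$(\lambda-L)^{-1}=R_\lambda+R_\lambda J(I-A_\lambda)^{-1}\mathsf PR_\lambda .$$

The operator $J$ maps $Y$ boundedly into the domain of $T_0$. Therefore $\|A_\lambda\|\le C/|\lambda|$, which proves the first claim.

It remains to show that $I-A_\lambda$ is bounded below for each $\lambda$ with $\operatorname{Re}\lambda\ge\mu$. The method of continuity, started from large $\lambda$, then gives invertibility, and compactness gives a uniform bound.

Suppose instead that $\|\phi_n\|_2=1$ and $(I-A_\lambda)\phi_n\to0$. Since $\lambda$ is not a mode, $\phi_n\rightharpoonup0$. Hence $\phi_n\to0$ in $C^1_{\rm loc}[0,\infty)$ and in $W^{1,1}$.

By (3.2) and an integration by parts,

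$$n[R_\lambda J\phi](x)=\int_x^\infty\mathsf k(x,x')\,\phi_x(x')\,dx',\qquad\mathsf k=\int\frac{f'(v)}{w(x)}\exp\Big(-\lambda\int_x^{x'}\frac1w\Big)dv .$$

Let $\mathsf k_\infty$ be the same kernel with $v$ in place of $w$, and let $N_\infty$ be the corresponding operator. Then $|\mathsf k-\mathsf k_\infty|+|a-1|\le Ce^{-\alpha x}$. Dominated convergence gives

$$(\partial_x^2-1-N_\infty)\phi_n\to0\quad\text{in }L^2_\alpha(\mathbb R_+).$$

Extend $\phi_n$ by zero. This creates a Dirac mass of size $\partial_x\phi_n(0)$ and a term on $x<0$ that is bounded by $C\|\partial_x\phi_n\|_{L^1}$. So the same expression tends to zero in $e^{-\alpha x}H^{-1}(\mathbb R)$.

This operator acts on $e^{-\kappa x}$ as multiplication by $D(\lambda,\kappa)$. By (D) and Plancherel's theorem, $\|\phi_n\|_1\to0$. The equation then gives $\|\phi_n\|_2\to0$, a contradiction. ∎

## 5 Absence of Modes

This section proves Proposition 3.1.

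### 5.1 The far field

Let $\operatorname{Re}\lambda\ge0$, $\operatorname{Re}\kappa=\alpha$ and $\zeta=\lambda/\kappa$. A zero of $D$ satisfies $1-\kappa^2=G(\zeta)$, where

$$G(\zeta)=\int\frac{f\,dv}{(\zeta+v)^2}=\frac1{\zeta+U}\int\frac{(U-v)f'(v)}{\zeta+v}\,dv .$$

If $\operatorname{Re}\zeta\ge0$, then $|G|\le b_0$. This gives $\alpha^2\ge\operatorname{Re}\kappa^2\ge1-b_0$, which is false.

Otherwise, after conjugation, $\vartheta=\arg\zeta\in(\pi/2,\pi)$. Then $\arg\kappa\in(-\pi/2,\pi/2-\vartheta]$, and hence $\arg(1-\kappa^2)\in(0,2\pi-2\vartheta)$. Both factors in the last formula for $G$ have argument in $(-\vartheta,0)$. Hence $\arg G\in(2\pi-2\vartheta,2\pi)$, which is incompatible.

So $D$ has no zero. Moreover $|G|\le C|\kappa|$, and $G\to0$ as $|\lambda|\to\infty$ with $\kappa$ bounded. This proves (D).

### 5.2 A monotone quantity

Assume (R), and let $\phi$ solve (3.3). If $\lambda=0$, then $h=0$ and $\phi$ is a multiple of the decaying solution $E$. Since $E(0)>0$, we get $\phi=0$. So let $\lambda\ne0$.

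Inequality (R) persists when $c=U$ is replaced by a slightly smaller number. We may therefore assume $c<U$, so that $\sigma>0$.

We use $z\in(0,\Phi_b]$ as the independent variable, so that ${}'=-E^{-1}\partial_x$. Write $X\cdot Y=\operatorname{Re}(\bar XY)$, and set

$$\chi=\frac{\lambda\phi}E,\qquad\Pi=-E\phi_x-V'\phi,\qquad P=\lambda\int_x^\infty a\phi\,dx',\qquad Z=\int\nu q_v\,dv .$$

By (3.2) and (3.3),

$$\chi'=\frac{\lambda\Pi}{E^3},\qquad\Pi'=h,\qquad P'=a\chi,\qquad q_v'=\frac\chi w-\frac{\lambda q_v}{wE}. \tag{5.1}$$

The current $j=\int f'q_v\,dv$ satisfies $j'=b\chi-\lambda h/E$. Also $V'\chi+2V\chi'=-\lambda\phi_x$, and this has derivative $V''\chi+\lambda h/E$. Adding the two relations and integrating from $z=0$, we get $j=P-V'\chi-2V\chi'$. Since $h=Z+j/W$,

$$\Pi'=Z+\frac{P-V'\chi-2V\chi'}{W}. \tag{5.2}$$

Define

$$K=\Pi+\frac{2V}W\chi-\sigma P,\qquad\mathcal J=2\chi\cdot\Pi+\frac{2V}W|\chi|^2,\qquad\Lambda=a\sigma+\frac{2V}{W^3}-\frac{V'}W .$$

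Note that $W'=\sigma'=1/W$ and $\chi'\cdot\Pi=\operatorname{Re}\lambda\,|\Pi|^2/E^3\ge0$. When we differentiate $K$ and $\mathcal J$ using (5.2), the remaining terms containing $\chi'$ cancel. We obtain

$$K'=Z-\Lambda\chi,\qquad\mathcal J'\ge2\chi\cdot\Big(Z+\frac PW\Big)-\frac{2V}{W^3}|\chi|^2 .$$

Since $\mathcal J=2\chi\cdot(K+\sigma P)-2V|\chi|^2/W$, it follows that

$$\Big(\frac{\mathcal J}\sigma\Big)'\ge\frac2\sigma\,\chi\cdot Z-\frac{2}{W\sigma^2}\,\chi\cdot K+\frac{p}{W^2\sigma^2}|\chi|^2. \tag{5.3}$$

Next let $\theta=\nu w/\sigma=f'(W-w)/(W\sigma)\ge0$. Direct differentiation gives

$$-\theta'=\nu\,\frac{\sigma W+\sigma w+wW}{W^2\sigma^2}\ge0 .$$

In particular $\int\nu^2/|\theta'|\,dv=\sigma^2b_*$. By (5.1),

$$\Big(\int\theta|q_v|^2dv\Big)'\le\frac2\sigma\,\chi\cdot Z-\int|\theta'||q_v|^2dv. \tag{5.4}$$

Finally let $R=\sigma^2(aW\sigma-d-V')+2V\sigma/W$. Using $V''=a-b$, we compute

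$$R'=\sigma^2(S-d'+b_*)-\frac{2\sigma d}W+\frac p{W^2},\qquad\Lambda-\frac R{W\sigma^2}=\frac dW-\frac p{W^2\sigma}. \tag{5.5}$$

By (R), $R'\ge\sigma^2(S-d'-d^2/p)>0$. Since $R(0)=U(U-c)^3>0$, the function $R$ is positive.

The monotone quantity is

$$\mathcal F=\frac{\mathcal J}\sigma-\int\theta|q_v|^2dv-\frac{|K|^2}R .$$

Put $X=K/R$ and $Y=(\chi-\sigma X)/(W\sigma)$. Combining (5.3)–(5.5) with $K'=Z-\Lambda\chi$, we obtain

$$\mathcal F'\ge p|Y|^2+2\sigma d\,Y\cdot X+\sigma^2(S-d')|X|^2+\Big[\sigma^2b_*|X|^2-2X\cdot Z+\int|\theta'||q_v|^2dv\Big]. \tag{5.6}$$

The bracket is nonnegative by the Cauchy–Schwarz inequality. The other three terms sum to at least $\sigma^2(S-d'-d^2/p)|X|^2$. Hence $\mathcal F$ is nondecreasing.

As $z\to0$, the functions $\phi$, $\phi_x$, $P$ and $q_v$ tend to zero, while $V'/E$ stays bounded. So $\mathcal F\to0$. At the wall $\chi=0$, and so $\mathcal F(\Phi_b)\le0$.

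Therefore $\mathcal F\equiv0$, and (R) forces $X\equiv0$. Then (5.6) gives $q_v\equiv0$ for some $v$, and (5.1) gives $\chi\equiv0$. Hence $\phi=0$. ∎

## 6 The Boltzmann Relation

This section proves Proposition 3.2. Here $a=e^{-z}$. We take $c=U$ and set

$$k=\frac UW,\qquad s=1-k,\qquad\tau=W\sigma=\frac{2z}{1+k},\qquad d=\tau\Big(a-\frac34kb\Big).$$

Then $p=2Vk$ and $d(0)=0$.

**Step 1: moments.** Let $I_n=\int vf\,w^{-n}dv$, so that $b=I_3$ and $I_n'=-nI_{n+2}$. By the Cauchy–Schwarz inequality,

$$(I_3/I_5)'=-3+5I_3I_7/I_5^2\ge2 .$$

Since $\Theta\le3/2$, it follows that

$$\frac{I_3}{I_5}\ge w_*^2:=\frac23U^2+2z=\frac{W^2}{1+\epsilon},\qquad\text{where }\ \epsilon=\frac{k^2}{3-k^2}. \tag{6.1}$$

Thus $b'\ge-3b/w_*^2$, and $bw_*^3$ is nondecreasing. Using $\rho=\int_z^\infty b$ and $U\ge2$, we deduce

$$\rho\ge bw_*^2,\qquad b_0\le\tfrac38,\qquad b\ge b_0\big(1+\tfrac34z\big)^{-3/2}. \tag{6.2}$$

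**Step 2: we show that $S-d'\ge a+b/5$.** Put $y=W/w$ and $\Delta=1+s+sy$. Integration by parts in $v$ gives

$$b-b_*=\int vf\,w^{-3}g(y)\,dv,\qquad g(y)=1-\partial_y\frac{y(y-1)}\Delta .$$

We have $g(1)=2s/(1+2s)$ and $g'=-2(1+s)(1+2s)/\Delta^3$, so $g$ is convex. We bound $g$ below by its tangent at $y=1$, and use $2(y-1)\le y^2-1$ and (6.1). This gives

$$b-b_*\ge b\Big[\frac{2s}{1+2s}-\frac{(1+s)\epsilon}{(1+2s)^2}\Big].$$

Moreover $(k\tau b)'=kb+U\sigma b'\ge kb\,(1-3s(1+\epsilon))$. Hence $S-d'\ge a+b\mathcal L$, where

$$\mathcal L=\frac34k(1-3s)+\frac{2s}{1+2s}-\epsilon\Big[\frac94ks+\frac{1+s}{(1+2s)^2}\Big].$$

The last bracket is at most $1$, because $3-11s+36s^3\ge0$ on $[0,1]$. Replacing it by $1$, we find

$$\mathcal L-\frac15\ge\frac{2+sQ(s)}{20(1+2s)(3-k^2)},\qquad Q=26-97s-12s^2+255s^3-90s^4 .$$

On $[0,\frac12]$ we have $Q\ge26-103s+210s^3\ge-2$. On $[\frac12,1]$ the polynomial $Q$ is increasing, and $Q(\frac12)=\frac34$. Thus $\mathcal L\ge1/5$.

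It now suffices to show, for each $z>0$, that $d^2/p\le a$ or $d^2/p\le b/5$.

**Step 3: the case $a\ge\frac34kb$.** By (3.4), $V'\ge e^{-b_0z}-e^{-z}$. After integrating and multiplying by $e^z$, the right side becomes a power series with nonnegative coefficients. Its first two terms give

$$2e^zV\ge(1-b_0)z^2\Big(1+\frac{2-b_0}3z\Big)\ge(1-b_0)z^2\Big(1+\frac z2\Big).$$

Since $\tau^2\le z^2/k$ and $k^{-2}\le1+z/2$, we get $a\tau^2/p\le1/(1-b_0)$. By (6.2),

$$kb/a\ge b_0e^z\big(1+\tfrac34z\big)^{-2}\ge\tfrac45b_0 .$$

Therefore, using $b_0\le5/9$ in the last step,

$$\frac{d^2}p=a\,\frac{a\tau^2}p\Big(1-\frac{3kb}{4a}\Big)^2\le a\,\frac{(1-\frac35b_0)^2}{1-b_0}\le a .$$

**Step 4: the case $a<\frac34kb$.** Maximizing $vw^{-3}$ over $v$ gives $b\le3^{-3/2}/z$, and also $b\le3/8$. So $\frac34b<e^{-z}$ on $[0,3]$, and we must have $z>3$.

Let $V_i=\int_0^z\rho$. By (3.4) and $b_0\le3/8$, we have $V_i\ge\frac43(\sqrt{13}-2)>2.14$. Hence $V\ge V_i-1\ge0.53\,V_i$.

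Also $V_i\ge z\rho\ge zbw_*^2$, so

$$\frac{k\tau^2b}{2V_i}\le\frac{3k(1-k)}{(1+k)(3-k^2)}\le\frac3{16}.$$

The last inequality is equivalent to $3-13k+15k^2-k^3\ge0$, which holds on $[0,1]$. Consequently

$$\frac{d^2}p\le\frac9{16}\,\frac{k\tau^2b^2}{2V}\le\frac{27\,b}{256\cdot0.53}<\frac b5 .$$

This proves (R) for $z>0$. Step 3 applies near $z=0$ and leaves the margin $b/5$, so (R) also holds at $z=0$. ∎

## 7 Nonlinear Estimates

This section proves Proposition 3.3.

**Local solvability.** Given $\hat u$ with potential $\hat\phi$, solve $u_t=T_{\hat\phi}u+J\hat\phi$ with $u(0)=u_0$. Note that $\|J\hat\phi\|_1\le C\|\hat u\|_0$ by (4.1).

For small $\|u_0\|_1$ and a fixed small $T$, Lemma 4.1 with $k=1$ shows that the map $\hat u\mapsto u$ preserves the ball of radius $C\|u_0\|_1$ in $L^\infty(0,T;H^1_\alpha)$. Lemma 4.1 with $k=0$ shows that it is a contraction there for the norm of $C([0,T];L^2_\alpha)$.

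The fixed point lies in $C([0,T];H^1_\alpha)$, again by Lemma 4.1. The difference estimate also gives uniqueness. Thus the solution of (3.1) continues as long as $\|u\|_1$ stays small.

**Support.** The function $F=F^s+u/\mathsf m$ is constant along characteristics. On them $\dot\xi_1=\Phi_x\le|\phi_x|$, since $\Phi^s_x<0$. Hence

$$\operatorname{supp}F(t)\subset\Big\{\xi_1\le-r_0+C\int_0^t\|u\|_0\,ds\Big\}. \tag{7.1}$$

So $F$ solves (1.1) as long as this integral is small.

**A priori estimates.** Let $\mathcal D=\|\omega^{1/2}u\|_1^2$. Lemma 4.1 gives, for $\mu\ge-\gamma_1$,

$$e^{-2\mu t}\|u(t)\|_1^2+\int_0^te^{-2\mu s}\mathcal D\,ds\le C\|u_0\|_1^2+C\int_0^te^{-2\mu s}\|u\|_0^2\,ds. \tag{7.2}$$

The difference $\tilde u=u-e^{tL}u_0$ solves $\tilde u_t=L\tilde u+G$, where

$$G=-\phi_x(u_{\xi_1}-\ell u)+J(\phi-\mathsf Pu).$$

By (4.1), $\|\omega^{-1/2}G\|_0^2\le C\|u\|_0^2\,\mathcal D$. Let $u_1$ solve $\partial_tu_1=T_0u_1+G$ with zero data. Then $\tilde u=u_1+\int_0^te^{(t-s)L}J\mathsf Pu_1\,ds$.

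If $\mu\ge-\gamma_1$ exceeds the growth bound of $e^{tL}$, Lemma 4.1 and Young's inequality give

$$e^{-2\mu t}\|\tilde u(t)\|_0^2+\int_0^te^{-2\mu s}\|\tilde u\|_0^2\,ds\le C\int_0^te^{-2\mu s}\|u\|_0^2\,\mathcal D\,ds. \tag{7.3}$$

**Proof of (a).** By Lemma 4.2, we may take $\mu=-\gamma<0$ in (7.2) and (7.3). Insert $u=e^{tL}u_0+\tilde u$ into the right side of (7.2). As long as $\|u\|_1$ is small, the contribution of (7.3) is absorbed by the left side. Hence

$$\|u(t)\|_1\le Ce^{-\gamma t}\|u_0\|_1 .$$

Continuation, (4.1) and (7.1) complete the proof.

**Proof of (b).** Take $r_0=r/2$. By Lemma 4.2, we can choose a mode $\lambda$ and a number $\mu<2\lambda_0$, where $\lambda_0=\operatorname{Re}\lambda>0$, such that $\mu$ exceeds the growth bound of $e^{tL}$.

By (3.2), the eigenfunction has the form $\zeta H$, where $\zeta=(\phi-q_v)/w$. We cut $\zeta$ off smoothly in $v$, outside a neighborhood of $\operatorname{supp}f$. Define

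$$F_0(x,\xi)=F^s(x,\xi_1+\delta\operatorname{Re}\zeta,\xi')\ge0 .$$

Then $\|u_0\|_1\le C\delta$ and $\|u_0-\delta\operatorname{Re}(\zeta H)\|_0\le C\delta^2$.

Put $y(t)=\delta e^{\lambda_0t}$ and $C_0=2\|\zeta H\|_0$. Suppose that $\|u\|_0\le C_0y$ and $y\le\varepsilon$ on $[0,t]$. Then (7.2) with $\mu=0$ gives

$$\|u(t)\|_1^2+\int_0^t\mathcal D\,ds\le Cy(t)^2 .$$

Insert this into (7.3), sum over unit time intervals, and use $\mu<2\lambda_0$. We obtain

$$\|u(t)-\delta\operatorname{Re}(e^{\lambda t}\zeta H)\|_0\le Cy(t)^2 .$$

For small $\varepsilon$ this closes the bootstrap up to the time $T$ at which $y(T)=\varepsilon$.

If $\lambda$ is not real, the real and imaginary parts of $\zeta H$ are linearly independent. If $\lambda$ is real, we take $\zeta$ real. In both cases $\|\operatorname{Re}(e^{\lambda t}\zeta H)\|_0\ge C^{-1}e^{\lambda_0t}$.

So $\|u(T)\|_0\ge\varepsilon_0$, with $\varepsilon_0>0$ independent of $\delta$. By (7.1), the function $F$ solves (1.1) on $[0,T]$ if $\varepsilon$ is small. ∎

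## 8 A Growing Mode

This section proves Proposition 3.4. We let a weak slow beam cross two separated regions of strong field.

**Step 1: a model function.** Let $\mathsf E$ be smooth on $[0,\infty)$ and positive on $(0,\infty)$. We require it to be a multiple of $x$ near $0$, and a multiple of $e^{-\gamma_0x}$ for large $x$, where $\gamma_0>0$. Let $f_1\in C_c^\infty(0,\infty)$ be nonnegative with mass one. For $\operatorname{Re}\Lambda>0$ put

$$\mathcal C(\Lambda)=\frac12\iint e^{-\Lambda|x-x'|}\mathsf E(x)\mathsf E(x')\,dx\,dx',\qquad\mathcal G(\Lambda)=\int f_1'(v)\,\frac\Lambda{v^2}\,\mathcal C\Big(\frac\Lambda v\Big)dv .$$

Let $\mathsf E$ approach the sum of unit masses at $x=1$ and $x=2$, and let $f_1$ concentrate at $v=1$. Then $\mathcal C\to1+e^{-\Lambda}$, and

$$\mathcal G\to2\Lambda\mathcal C+\Lambda^2\mathcal C'=\Lambda e^{-\Lambda}(2e^\Lambda+2-\Lambda)$$

locally uniformly. By Hadamard's factorization theorem, the last factor has infinitely many zeros. The large ones have positive real part, because $e^{\operatorname{Re}\Lambda}=|\Lambda-2|/2$ there.

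By Hurwitz's theorem, we can fix $\mathsf E$ and a single-humped $f_1$ such that $\mathcal G\not\equiv0$ has a zero $\Lambda_*$ with $\operatorname{Re}\Lambda_*>0$. A dilation of $x$ only rescales the zeros. We may thus assume $|\mathsf E''|\le\mathsf E/4$, and hence $\gamma_0\le1/2$. Fix $\alpha=\gamma_0/2$.

**Step 2: the sheath.** Take a single-humped $f_0\in C_c^\infty(0,\infty)$ of mass one with $\int v^{-2}f_0\,dv=1-\gamma_0^2$. For small $\varepsilon>0$ and $\eta=\varepsilon^2$, set

$$f(v)=A_1f_0(A_2v)+\varepsilon\eta f_1(v/\eta),\qquad\Phi^s(x)=\eta^3\int_{x+\eta}^\infty\mathsf E,\qquad\Phi_b=\Phi^s(0).$$

The constants $A_1,A_2=1+O(\varepsilon)$ are chosen so that $\int f=1$ and $b_0=1-\gamma_0^2$. Let $F_\infty$ be the product of $f(-\xi_1)$ and a nonnegative bump function of $\xi'$ with mass one.

Define $V$ on $[0,\Phi_b]$ by $2V(\Phi^s)=(\Phi^s_x)^2$. This function is smooth, equals $\gamma_0^2z^2/2$ near $0$, and is positive on $(0,\Phi_b]$. It satisfies $V''(\Phi^s(x))=(\mathsf E''/\mathsf E)(x+\eta)$.

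Set $n_e=\rho-V'$ on $[0,\Phi_b]$. Then $n_e(0)=1$ and $n_e'(0)=-1$. Since $b=b_0+O(\eta)$, we have $n_e'=-b-V''\le-\frac12+O(\eta)<0$. Extend $n_e$ to a smooth positive function on $\mathbb R$ with negative derivative. Then $\Phi^s$ is the potential of the sheath.

The symbols of $f$ and $f_0$ differ by at most

$$\alpha^{-2}|\kappa|^2\int v^{-2}|f-f_0|\,dv=O(\varepsilon)|\kappa|^2 .$$

So (D) holds for $f$, by Section 5.1 applied to $f_0$.

**Step 3: the mode.** Let $\lambda=\eta\Lambda$, where $\Lambda$ ranges over a small closed disc in the right half-plane centered at $\Lambda_*$. We choose the disc so that $\mathcal G\ne0$ on its boundary.

The fast hump contributes $O(\eta)$ to $h$ in the operator norm of $L^2_\alpha$, because $q_v$ carries a factor $\lambda$. On the slow hump we have $w/\eta=v/\eta+O(\eta e^{-\gamma_0x})$. Hence $h=\varepsilon h_1+O(\varepsilon^2)$, where

$$h_1[\phi](x)=\int f_1'(v)\,\frac\Lambda{v^2}\int_0^\infty e^{-\Lambda s/v}\phi(x+s)\,ds\,dv .$$

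Note that $\int_0^\infty\mathsf E\,h_1[\mathsf E]\,dx=\mathcal G(\Lambda)$.

With the *Neumann* condition, the operator $\partial_x^2-\mathsf E''/\mathsf E:H^2_\alpha\to L^2_\alpha$ is Fredholm of index zero. It is injective, because its decaying solutions are multiples of $\mathsf E$ and $\mathsf E'(0)\ne0$. By perturbation, the problem

$$\phi_{xx}-V''\phi=h[\phi],\qquad\phi_x(0)=\mathsf E'(\eta)$$

has a solution $\phi=\mathsf E(\c\cdot+\eta)+O(\varepsilon)$ in $H^2_\alpha$, which is holomorphic in $\Lambda$.

Multiply the equation by $\mathsf E(\cdot+\eta)$ and integrate by parts. This gives

$$\mathsf E'(\eta)\,\phi(0)=\mathsf E(\eta)\mathsf E'(\eta)+\int_0^\infty\mathsf E(x+\eta)\,h[\phi]\,dx=\varepsilon\,\mathcal G(\Lambda)+O(\varepsilon^2).$$

By Rouché's theorem, for small $\varepsilon$ there is a $\Lambda$ in the disc with $\phi(0)=0$. Then $\lambda=\eta\Lambda$ is a mode with positive real part. ∎
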